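\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\mm}{{\mathbf m}}
\newcommand{\oo}{{\mathbf 0}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\J}{{\cal J}}
\newcommand{\D}{{\cal D}}
\newcommand{\EE}{{\cal E}}
\newcommand{\FF}{{\cal F}}
\newcommand{\HH}{{\cal H}}
\newcommand{\OO}{{\cal O}}
\newcommand{\PP}{{\cal P}}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\title{Gauge anomalies in covariant canonical quantization:
Nilpotency and the infinite-jet limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In {\tt hep-th/0501043} Larsson quantized Yang-Mills theory on $p$-jets along an observer's trajectory. The gauge algebra acquired an extension, which destroyed BRST nilpotency and diverged as $p\to\infty$ in four dimensions. We remove both obstructions. Deleting the undifferentiated ghost gives a nilpotent BRST operator that commutes with all gauge transformations. Matrix elements depend on $p$ only through the abelian charge, and once this number is renormalized the limit $p\to\infty$ exists as a representation, in any dimension. In four dimensions the renormalization can be avoided if and only if the physical bosons and fermions have equal total Dynkin index, as in QCD with three flavors and in supersymmetric theories. The charge can then be taken to be twice the dual Coxeter number, and the vacuum sector of the gauge algebra is unitary. Without charged scalars, no cancellation is possible above four dimensions.
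\end{abstract}

\noindent PACS: 02.20.Tw, 03.70.+k, 11.15.-q.

\section{Introduction}

Manifestly covariant canonical quantization was extended to gauge theories by Larsson in \cite{Lar05}, building on the representation theory of \cite{RM94,Lar98}. Each field is replaced by its Taylor coefficients up to order $p$ along the trajectory $q(t)$ of an observer. The histories of these $p$-jets are quantized, and the field equations are imposed in cohomology. The main result of \cite{Lar05} is that the gauge generators become linear operators on a space with a countable basis, and that they obey
\begin{equation}
[\J_X,\J_Y]=\J_{[X,Y]}+\frac{k}{2\pi i}\int dt\ \dot q^\mu(t)
\big(\partial_\mu X(q(t)),Y(q(t))\big),
\label{ext}
\end{equation}
with an ``abelian charge'' $k$ proportional to the quadratic Casimir.

This result comes with three difficulties. The BRST operator is not nilpotent, so only its Koszul-Tate (KT) part was used in interacting theories, and no gauge freedom was divided out. The charge diverges when $p\to\infty$, and the conditions for cancellation in $N=4$ dimensions had no solution. Finally, unitarity was left open.

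Later work did not resolve the divergence for physical fields. Ghosts were included in the count, at order $p-2$, and the resulting conditions pointed to $N=4$ \cite{Lar05b,Lar08}. However, the gauge anomaly remained infinite for reasonable field contents, and the removal of the regulator was described as a major unsolved problem \cite{Lar07}. The best result known to us is \cite{Lar09}, where a finite charge is obtained by adding a field that violates the spin-statistics theorem. The review \cite{Lar14} calls these attempts inconclusive. We know of no construction of the limiting representation itself.

We consider Yang-Mills theory with a simple gauge algebra, coupled to arbitrary scalars and spinors of ordinary statistics. The gauge field, its antifields and the ghost are truncated as in Section 5 of \cite{Lar05}. Each matter multiplet may be truncated at any fixed distance from $p$, provided that the BRST differential preserves the truncation. We prove the following.
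\begin{enumerate}
\item The square of the BRST operator $Q$ involves only the value of the ghost on the trajectory. If this variable is deleted, the resulting operator $Q'$ is always nilpotent and commutes with all gauge generators.
\item A change of truncation is exactly equivalent to a shift of the abelian charge. Hence one counterterm on the trajectory suffices to remove the regularization, for any matter content and any $N$. The limit is a representation of the infinite jets, the gauge generators and the BRST operator.
\item For $N=4$, a truncation that needs no counterterm exists if and only if
\begin{equation}
2y+y_B=2y_W .
\label{balance}
\end{equation}
Here $y$, $y_B$ and $y_W$ are the Dynkin indices of the adjoint, the real scalars and the left-handed Weyl fermions. Without charged scalars no such truncation exists for $N\geq5$. In the ghost-free scheme of \cite{Lar05} none exists for any $N\geq2$.
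\item When (\ref{balance}) holds, the abelian charge in the $Q'$ cohomology can be taken to be the positive integer $y$. For a classical observer the vacuum then generates, modulo null vectors, a unitary representation of (\ref{ext}) with non-zero color charges.
\end{enumerate}
The last statement concerns the sector generated by the gauge algebra. We do not construct a positive inner product on the entire cohomology.

Several of our tools are known. Cancellation between jets of different orders, and the use of abstract affine currents, go back to \cite{Lar01}. That unitary affine modules give unitary representations of (\ref{ext}) is noted in \cite{Lar14}. The formula for $Q^2$ has the form familiar from semi-infinite cohomology \cite{FGZ86}, and arises from the same double contraction as the obstruction in \cite{MSV99}. Restricting the ghost is analogous to the treatment of boundaries in Chern-Simons theory \cite{EMSS89}, and the counterterm is in the spirit of \cite{FS86}. Anomalies are read off from generating functions in \cite{BN05}. What is new here is the use of a triangular structure of the BRST differential on jets, which gives results 1 and 2, and the classification behind results 3 and 4.

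Sections \ref{sec:BRST} and \ref{sec:quant} set up the classical differential and its quantization. Section \ref{sec:gauge} deals with nilpotency, Section \ref{sec:limit} with the limit $p\to\infty$, and Section \ref{sec:unit} with unitarity. The abelian charge is computed in Section \ref{sec:charge}, and the finite theories are found in Section \ref{sec:matter}. We close with the questions that remain open.

\section{The BRST differential on jets}
\label{sec:BRST}

Let $\g$ be the complexification of a compact simple Lie algebra, with basis $T_a$. The invariant form $(\cdot,\cdot)$ is normalized so that long roots have square length 2. The Dynkin index of a finite-dimensional module $M$ is defined by ${\rm tr}_M(XY)=y_M(X,Y)$. It is a non-negative integer, which vanishes only if $\g$ acts trivially. The adjoint has index $y=2h^\vee$, where $h^\vee$ is the dual Coxeter number.

The fields are the gauge potential $A_\mu$ and the matter fields $\chi$, which are even scalars $\varphi$ and odd spinors $\psi$. A field and its conjugate count as independent variables. The Lagrangian consists of the Yang-Mills term, non-degenerate minimally coupled kinetic terms, and an invariant polynomial $U(\chi)$ without derivatives or linear terms. With $\D_\mu=\partial_\mu+A_\mu$, the Euler-Lagrange expressions are
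\[
\EE^\mu=\D_\nu F^{\mu\nu}-j^\mu,\qquad
\EE_\varphi=\D^2\varphi+\ldots,\qquad
\EE_\psi=\gamma^\mu\D_\mu\psi+\ldots,
\]
where the dots come from $U$. The Noether identity is $\D_\mu\EE^\mu+\beta(\EE_\chi,\chi)\equiv0$. Up to non-zero constants, $(T,\beta(\EE_\chi,\chi))$ is the pairing of $\EE_\chi$ with $T\chi$ that occurs in the kinetic terms.

With the ghost $c$, the antifields $A_*^\mu$, $\chi^*$ and the second-order antifield $\zeta$, the standard BRST differential is \cite{BBH00}
\begin{equation}
\begin{aligned}
sc&=-\half[c,c], & sA_*^\mu&=\EE^\mu-[c,A_*^\mu],\\
sA_\mu&=\partial_\mu c-[c,A_\mu],\quad & s\chi^*&=\EE_\chi-c\chi^*,\\
s\chi&=-c\chi, & s\zeta&=\D_\mu A_*^\mu+\beta(\chi^*,\chi)-[c,\zeta].
\end{aligned}
\label{s}
\end{equation}
It commutes with $\partial_\mu$ and satisfies $s^2=0$.

Spacetime is the flat torus of dimension $N\geq2$, and gauge parameters $X$ are $\g$-valued trigonometric polynomials. To have a countable basis we take $t$ to be $2\pi$-periodic, as in \cite{Lar98,Lar05b}. The trajectory is
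\[
q^\mu(t)=u^\mu t+\sum_m q^\mu(m)e^{imt},\qquad u=(1,0,\ldots,0).
\]
For a {\em quantum observer} the $q^\mu(m)$ are oscillators, and for a {\em classical observer} they vanish. Both cases are covered unless otherwise stated. Let $\OO$ be the commutative algebra generated by the $e^{in\cdot q(t)}$, $n\in{\mathbb Z}^N$, and the derivatives of $q(t)$.

Each field $\phi$ in (\ref{s}) gives jets $\phi_{,\mm}(t)$, which represent $\partial_\mm\phi$ at $q(t)$ for multi-indices $\mm$. The Taylor series is independent of $t$ when
\[
D_t\phi_{,\mm}\equiv\dot\phi_{,\mm}-\dot q^\mu\phi_{,\mm+\mu}=0 .
\]
Following \cite{Lar05}, we impose this condition with barred jets $\bar\phi_{,\mm}(t)$ of opposite parity. Let $\PP$ be the polynomial superalgebra over $\OO$ in all jets, barred or not, and their $t$-derivatives. The derivations of $\PP$ introduced below kill $\OO$ and commute with $d/dt$.

Let $\varrho$ be the odd derivation with $\varrho\phi=\bar\phi$ and $\varrho\bar\phi=0$, and define
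\begin{equation}
s\bar\phi=-\varrho s\phi,\qquad \sigma\phi=0,\qquad
\sigma\bar\phi=D_t\phi,\qquad S=s+\sigma .
\label{S}
\end{equation}
Then $\{s,\varrho\}=0$, so $s^2=0$ also on barred jets. Clearly $\sigma^2=0$ and $\{s,\sigma\}\phi=0$. Since $\sigma\varrho=D_t$ on unbarred polynomials, $\{s,\sigma\}\bar\phi=sD_t\phi-D_ts\phi=0$. Hence $S^2=0$.

Let $\iota_X$ be the odd derivation that maps $c_{,\mm}$ to $\partial_\mm X(q(t))$ and kills all other jets. The gauge transformation with parameter $X$ is $\delta_X=\{S,\iota_X\}$. It receives no contribution from $\sigma$, because $\iota_XD_tc_{,\mm}=0$ by the chain rule. Only $\delta_Xc=-[X,c]$ contains the unbarred ghost, so
\begin{equation}
[\delta_X,\iota_Y]=\iota_{[X,Y]},\qquad [\delta_X,S]=0,\qquad
[\delta_X,\delta_Y]=\delta_{[X,Y]} .
\label{cartan}
\end{equation}

We now come to the structure on which everything else rests. A {\em block} consists of all components of one field or barred field with one given $\mm$; it is a $\g$-module. We order the blocks by three successive criteria, breaking the remaining ties arbitrarily:
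\begin{enumerate}
\item unbarred before barred;
\item $c$ before $(A,\chi)$ before $(A_*,\chi^*)$ before $\zeta$;
\item increasing $|\mm|$.
\end{enumerate}
The lowest block is $c_0\equiv c_{,\oo}$. Apply Leibniz' rule to (\ref{s}) and use (\ref{S}). For every block $\phi$ we obtain
\begin{equation}
S\phi=-c_0\,\phi+\hbox{lower},\qquad
\delta_X\phi=-X(q)\,\phi+\hbox{lower},
\label{tri}
\end{equation}
except that $Sc_0=-\half[c_0,c_0]$. Here ``lower'' is an element of $\PP$ that involves strictly lower blocks only. All couplings between the fields, and all $t$-derivatives, are contained in the lower terms.

\section{Truncation and quantization}
\label{sec:quant}

Split the matter fields into multiplets, each of which is a $\g$-module times a Lorentz scalar or an irreducible complex spinor. Each multiplet counts as a separate field and is given an integer {\em offset} $w$. For a field with offset $w$ we keep the jets with $|\mm|\leq p+1-w$ and the barred jets with $|\mm|\leq p-w$:
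\begin{equation}
\begin{array}{|c|c|c|c|c|}
\hline
\hbox{Field}&\hbox{Parity}&\hbox{Offset}&\hbox{Order}&\hbox{Index}\\
\hline
c&\hbox{odd}&0&p+1&y\\
A_\mu&\hbox{even}&1&p&Ny\\
A_*^\mu&\hbox{odd}&3&p-2&Ny\\
\zeta&\hbox{even}&4&p-3&y\\
\hline
\varphi&\hbox{even}&w&p+1-w&y_\varphi\\
\varphi^*&\hbox{odd}&w+2&p-1-w&y_\varphi\\
\psi&\hbox{odd}&w&p+1-w&y_\psi\\
\psi^*&\hbox{even}&w+1&p-w&y_\psi\\
\hline
\end{array}
\label{table}
\end{equation}
The indices include the Lorentz multiplicities. The truncation of \cite{Lar05} has $w=1$ for all matter. We call the finite set $T_p$ of retained jets {\em closed} if $S$ maps it into polynomials in retained jets; then so does $\delta_X$. The offsets are {\em admissible} if $T_p$ is closed for all large $p$. By (\ref{S}), it is enough to check this for unbarred jets.

{\em Admissible offsets satisfy}
\begin{equation}
0\leq w\leq2\ \hbox{ for charged scalars},\qquad
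0\leq w\leq3\ \hbox{ for charged spinors}.
\label{range}
\end{equation}
Indeed, $s\chi_{,\mm}$ contains $c_{,\mm}\chi_{,\oo}$, so the order of a charged multiplet cannot exceed $p+1$. Moreover, $s\zeta_{,\mm}$ contains $\beta(\chi^*_{,\mm},\chi_{,\oo})$, which involves the antifield of every charged multiplet because the kinetic pairing is non-degenerate. The order of this antifield is thus at least $p-3$. QED.

Conversely, each of the following conditions implies admissibility.
\begin{itemize}
\item[(A)] {\em All scalars have $w=1$ and all spinors have $w=1$ or $2$.} Every field is then kept to order $p-1$ at least, and every first-order antifield to order $p-2$ at least. The interaction terms in $s\chi^*$, $sA_*$ and $s\zeta$ need no more than that. The free kinetic terms and the ghost terms are retained by the construction of (\ref{table}).
\item[(B)] {\em All $w\geq0$, and the Lagrangian is homogeneous of weight 4 when $\partial_\mu$ has weight 1 and each field has weight equal to its offset.} Then $s$ preserves weight, no jet has negative weight, and the retained unbarred jets are those of weight at most $p+1$.
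\end{itemize}
By (A), every theory has admissible offsets.

Let $\phi^A$ run over a closed set $T=T_p$, with $p$ large. Expand $\phi^A(t)=\sum_m\phi^A(m)e^{imt}$, and introduce momenta with the graded brackets
\[
[\pi_A(m),\phi^B(n)\}=\delta_A^B\delta_{m+n,0}.
\]
The vacuum is killed by $\phi^A(m)$ for $m<0$ and by $\pi_A(m)$ for $m\leq0$. The Fock space $\FF_T$ has a basis of monomials in the other modes. For a quantum observer the monomials also contain $e^{in\cdot q(0)}$ and the positive modes of $q^\mu$ and its momentum. That momentum never occurs in our operators, so $\OO$ commutes with all of them. For the same reason we may omit the term in the BRST operator which imposes $\ddot q=0$; it affects none of the brackets below.

Write $\oint=\int_0^{2\pi}dt/2\pi$. To a derivation $v$ we associate the operator $\hat v=\oint\no{(v\phi^A)\,\pi_A}$. It is well defined, because only finitely many terms of a normal-ordered product act non-trivially on a given vector. We set
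\[
Q=\hat S,\qquad \J_X=\hat\delta_X,\qquad b_X=\hat\iota_X .
\]

\section{Gauge algebra and nilpotency}
\label{sec:gauge}

Each $\hat v$ is linear in the momenta, so Wick's theorem \cite[Section 3.3]{Kac98} gives $[\hat v,f(t)\}=(vf)(t)$ for polynomials $f$ in the retained jets, and
\begin{equation}
[\hat v_1,\hat v_2\}=\widehat{[v_1,v_2\}}+\hbox{double contraction}.
\label{wick}
\end{equation}
The double contraction is a sum over pairs $(A,B)$ such that $v_1\phi^A$ depends on $\phi^B$ and $v_2\phi^B$ depends on $\phi^A$. It is absent if one of the derivations is $\iota_X$. Hence
\begin{equation}
\J_X=\{Q,b_X\},\qquad [\J_X,b_Y]=b_{[X,Y]} .
\label{Jb}
\end{equation}
For $S$ and $\delta_X$, (\ref{tri}) forces $A$ and $B$ to lie in the same block. Only the terms displayed in (\ref{tri}) can therefore contribute.

Consider one block, with $\epsilon=+1$ if it is odd and $\epsilon=-1$ if it is even. For a matrix $M$, let $E_m(M)=\sum_n\no{(M\phi)^A(n)\,\pi_A(m-n)}$. If $m>0$, the $m$ terms with $0\leq n<m$ act non-trivially on the vacuum, and
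\[
E_{-m}(M_1)E_m(M_2)\ket0=\epsilon\,m\,{\rm tr}(M_1M_2)\ket0 .
\]
For $t$-dependent matrices the double contraction is therefore
\begin{equation}
-i\epsilon\oint{\rm tr}(\dot M_1M_2).
\label{double}
\end{equation}
We insert $M_1=-X(q)$ and $M_2=-Y(q)$ and sum over blocks. The result is
\begin{equation}
[\J_X,\J_Y]=\J_{[X,Y]}-ik(T)\oint(\dot X,Y),\qquad
k(T)=\sum_{{\rm blocks\ in\ }T}\epsilon\,y_{\rm block},
\label{JJ}
\end{equation}
where $X$ and $Y$ are evaluated on the trajectory. This is (\ref{ext}). We abbreviate $k_p=k(T_p)$.

In $\{Q,Q\}$ the single contractions vanish, since $S^2=0$. Each block contributes (\ref{double}) with $M_1=M_2=c_0$, up to a sign. Hence $Q^2=\lambda\oint(\dot c_0,c_0)$ for some number $\lambda$. To fix it, note that (\ref{Jb}) gives $[\J_X,Q]=[b_X,Q^2]$, and so
\[
[\J_X,\J_Y]=[\J_X,\{Q,b_Y\}]=\J_{[X,Y]}+\{[b_X,Q^2],b_Y\}
=\J_{[X,Y]}+2\lambda\oint(\dot X,Y).
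\]
The integral is not identically zero, since for $H\in\g$
\begin{equation}
X=He^{ix^0},\quad Y=He^{-ix^0}\qquad\Longrightarrow\qquad
-i\oint(\dot X,Y)=(H,H).
\label{test}
\end{equation}
Comparison with (\ref{JJ}) yields the exact formula
\begin{equation}
Q^2=-\frac{i}{2}\,k(T)\oint(\dot c_0,c_0).
\label{QQ}
\end{equation}

No ghost jet of positive order appears in (\ref{QQ}), so there is no need to discard all ghosts when $k\neq0$. The ideal of $\PP$ generated by $c_0$ and its $t$-derivatives contains $Sc_0$ and $\delta_Xc_0$. Hence $S$ and $\delta_X$ descend to the quotient, where $c_0=0$. All other jets are kept, including $\bar c_{,\oo}$. We call this the {\em reduced system}, and mark its operators with a prime.

{\em In every theory and for every closed $T$,}
\begin{equation}
Q'^2=0,\qquad [Q',\J'_X]=0,
\label{reduced}
\end{equation}
{\em and the $\J'_X$ obey (\ref{JJ}) with charge $k'=k(T)-y$.} To prove this, observe that for $c_0=0$ the polynomial $S\phi$ depends on strictly lower blocks only. There is then no double contraction of $Q'$ with $Q'$ or with $\J'_X$, and (\ref{reduced}) follows from $S^2=0$ and (\ref{cartan}). The derivation of (\ref{JJ}) is unchanged, except that one odd adjoint block is missing. QED.

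If $X$ vanishes on the trajectory of a classical observer, $\iota_X$ also descends to the quotient. Thus
\begin{equation}
X(q(t))\equiv0\qquad\Longrightarrow\qquad \J'_X=\{Q',b'_X\},
\label{exact}
\end{equation}
and all such transformations act trivially in cohomology. A covariant field $\Theta$, such as $F_{\mu\nu}$, $\psi$ or their covariant derivatives, obeys $s\Theta=-c\Theta$. Its value $\Theta_{,\oo}(t)$ on the trajectory is therefore $Q'$-closed and acts on the cohomology, even if it is charged. By (\ref{s}), the values of $\EE^\mu$, $\EE_\chi$ and their retained covariant derivatives are $Q'$-exact.

\section{The infinite-jet limit}
\label{sec:limit}

A finite charge does not by itself give a limit, because $Q$ and $\J_X$ become infinite sums when $p\to\infty$. We must compare different truncations, and for this purpose we first introduce the counterterm.

Let $V^\ell$ be the universal vacuum module of the affine algebra $\widehat\g$ at level $\ell$. It is freely generated by currents $j_\xi=\oint\xi^aj_a$ with
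\[
[j_\xi,j_\eta]=j_{[\xi,\eta]}-i\ell\oint(\dot\xi,\eta),\qquad
j_a(m)\ket0=0\quad(m\leq0).
\]
On $\FF_T\otimes V^\ell$ we replace $Q$ by $Q+j_{c_0}$ and $\J_X$ by $\J_X+j_{X(q)}$. Since
\[
\{Q,j_{c_0}\}=-\half j_{[c_0,c_0]},\qquad
j_{c_0}^2=\half j_{[c_0,c_0]}-\frac{i\ell}{2}\oint(\dot c_0,c_0),
\]
all relations of Section \ref{sec:gauge} persist, with $k(T)+\ell$ in place of $k(T)$. In the reduced system only $\J'_X$ is modified.

By a {\em letter} we mean $Q$, $\J_X$, $b_X$, a mode of a momentum, or a mode of an element of $\PP$. A {\em word} is a product of letters. It is {\em supported in $T$} if its letters of the last two kinds involve only jets in $T$ and their momenta. For such a word $W$ and basis monomials $e,f$ of $\FF_T$, let $\bra eW\ket f_{T,\ell}$ be the coefficient of $e\otimes\ket0$ in $W(f\otimes\ket0)$. For $\ell=0$, taking the vacuum coefficient is a module map from $V^0$ onto the trivial module. Hence $\bra eW\ket f_{T,0}$ is the matrix element without counterterm.

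{\em If $T\subset\tilde T$ are closed, $W$ is supported in $T$, and $e,f\in\FF_T$, then}
\begin{equation}
\bra eW\ket f_{\tilde T,\,\ell}=
\bra eW\ket f_{T,\ \ell+k(\tilde T)-k(T)} .
\label{RG}
\end{equation}

For the proof, write $\FF_{\tilde T}=\FF_T\otimes\FF_{\rm sh}$, where the shell consists of the blocks in $\tilde T\setminus T$. Number these $r=1,2,\ldots$ in increasing order. Choose an integer $d$ larger than the polynomial degree of every $S\phi^A$. Assign degree $d^r$ to the modes of the $r$th shell block, degree $-d^r$ to their momenta, and degree zero to everything else. The canonical brackets are homogeneous, so this grades $\FF_{\tilde T}\otimes V^\ell$.

Consider the term $\no{(S\phi^A)\pi_A}$ in $Q$. If $A\in T$, it contains no shell variable, since $T$ is closed. If $A$ lies in the $r$th shell block, the part displayed in (\ref{tri}) has degree zero, because $c_0\in T$. The lower part has degree at most $(d-1)d^{r-1}-d^r<0$. The same reasoning applies to $\J_X$ and $b_X$. Up to terms of negative degree, the operators on $\FF_{\tilde T}\otimes V^\ell$ are thus
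\begin{equation}
Q_T+\tilde\jmath_{c_0},\qquad \J_{X,T}+\tilde\jmath_{X(q)},\qquad b_{X,T},
\label{lead}
\end{equation}
where the subscript $T$ denotes the operators on $\FF_T$, and
\[
\tilde\jmath_a=j_a-\sum_{A\in\tilde T\setminus T}\no{(T_a\phi)^A\pi_A}.
\]
The other letters of $W$ have degree zero, and so have $e$ and $f$. No term has positive degree, so the terms of negative degree drop out of the matrix element.

By (\ref{double}), $\tilde\jmath$ is an affine current on $\FF_{\rm sh}\otimes V^\ell$ of level $\tilde\ell=\ell+k(\tilde T)-k(T)$. Its modes with $m\leq0$ kill the vacuum. There is hence a module map $V^{\tilde\ell}\to\FF_{\rm sh}\otimes V^\ell$ that takes vacuum to vacuum. This map preserves frequency, and the frequency-zero part of $V^{\tilde\ell}$ is spanned by the vacuum, so it preserves the vacuum coefficient. After tensoring with $\FF_T$, it intertwines the letters on $\FF_T\otimes V^{\tilde\ell}$ with (\ref{lead}). QED.

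Now fix admissible offsets and any number $k$, and take $\ell_p=k-k_p$. Let $\FF_\infty$ be the union of the spaces $\FF_{T_p}$. By (\ref{RG}), the limit
\begin{equation}
\bra eW\ket f=\lim_{p\to\infty}\bra eW\ket f_{T_p,\,k-k_p}
\label{lim}
\end{equation}
exists for every word and all monomials $e,f\in\FF_\infty$, since the sequence is eventually constant. Any member of one sequence of truncations is contained in a member of any other. The limit therefore depends on $k$ but not on the offsets.

To obtain a representation, let ${\cal A}$ be the tensor algebra on the span of the letters. It acts on ${\cal A}\otimes\FF_\infty$ by left multiplication. The subspace
\[
{\cal N}=\Big\{\sum_iW_i\otimes f_i:\
\sum_i\bra eWW_i\ket{f_i}=0\ \hbox{ for all $e$ and $W$}\Big\}
\]
is a submodule, and we define
\begin{equation}
\HH_k=({\cal A}\otimes\FF_\infty)/{\cal N}.
\end{equation}
This space has a countable basis. Taking $W=1$ shows that $f\mapsto1\otimes f$ embeds $\FF_\infty$ in it. The functionals $\bra e$ descend to $\HH_k$ and reproduce (\ref{lim}). If an element of ${\cal A}$ acts as zero for all large $p$, it maps ${\cal A}\otimes\FF_\infty$ into ${\cal N}$, and so it acts as zero on $\HH_k$. We have proved the following.

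{\em For every theory, every $N$ and every $k$, the jets of all orders, their momenta, $Q$ and the $\J_X$ are well-defined operators on $\HH_k$. They obey the canonical brackets, $[Q,f(t)\}=(Sf)(t)$ for $f\in\PP$, and (\ref{Jb}), (\ref{JJ}), (\ref{QQ}) with charge $k$. Their matrix elements are the limits (\ref{lim}).}

In particular, the full BRST operator is nilpotent on $\HH_0$. Setting $c_0=0$ throughout the argument gives a space $\HH'_k$ for the reduced system. There (\ref{reduced}) and (\ref{exact}) hold, and the charge is $k'=k-y$.

If $k_p=k$ for large $p$, no counterterm is used. Conversely, without a counterterm the parameters (\ref{test}) give $\bra0[\J_X,\J_Y]\ket0=k_p(H,H)$. Hence {\em the unrenormalized limit exists if and only if the integers $k_p$ converge.} In this case we call the offsets {\em finite}.

\section{Unitarity}
\label{sec:unit}

In this section the observer is classical and $k$ is real. Restriction to the trajectory maps the gauge parameters onto the loop algebra of $\g$. By (\ref{exact}) its kernel acts trivially on the $Q'$ cohomology of $\HH'_k$. This cohomology is therefore a $\widehat\g$-module of level $k'$. Such localization on a curve agrees with what is known about unitary positive-energy representations of gauge groups \cite{JN21}.

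Every term of $Q'$ has total frequency zero. It contains a momentum mode, and since $U$ has no linear term it also contains a jet mode. It cannot consist of creation operators only, because a creating momentum has positive frequency. It cannot consist of annihilation operators only, because an annihilating jet has negative frequency. Thus
\begin{equation}
Q'\ket0=0,\qquad\bra0Q'=0 .
\label{vac}
\end{equation}
Similarly, $\J'_X\ket0=0$ for $X=T_ae^{in\cdot x}$ with $n_0\geq0$, because this operator has frequency $-n_0$. These identities hold for all large $p$, and hence in $\HH'_k$.

Since $\langle0|0\rangle=1$, (\ref{vac}) shows that the vacuum is closed and not exact. Its class generates a non-zero quotient of $V^{k'}$, which we call the {\em vacuum sector}. Put $(\J'_X)^\dagger=\J'_{X^\dagger}$, where $\dagger$ is antilinear and $X^\dagger=-X$ for $X$ with values in the compact form. For words in the gauge generators, $\bra0W_1^\dagger W_2\ket0$ is then the contravariant form of $V^{k'}$. This form is positive semi-definite exactly when $k'$ is a non-negative integer, and the quotient by its null vectors is the irreducible vacuum module \cite[Chapter 11]{Kac90}, \cite{GO86}.

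Consequently, {\em the vacuum sector modulo null vectors is a unitary lowest-energy representation of (\ref{ext}) if and only if $k'$ is a non-negative integer.} For $k'>0$ its frequency-one subspace is the adjoint representation, so the constant gauge transformations, i.e.\ the charges, act non-trivially.

\section{The abelian charge}
\label{sec:charge}

It remains to find the theories which need no counterterm. In (\ref{JJ}) each barred block cancels its unbarred partner. A field with offset $w$ therefore contributes only through the multi-indices of length exactly $p+1-w$. Their number is the coefficient of $z^{p+1}$ in $z^w/(1-z)^N$. Introduce the sums over multiplets
\[
B(z)=\sum_{\rm scalars}y_\varphi z^w=\sum_wB_wz^w,\qquad
F(z)=\sum_{\rm spinors}y_\psi z^w=\sum_wF_wz^w,
\]
whose coefficients are non-negative integers. From (\ref{table}),
\[
\sum_pk_pz^{p+1}=
\frac{y(1-Nz+Nz^3-z^4)-(1-z^2)B(z)+(1-z)F(z)}{(1-z)^N}.
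\]
Since $1-Nz+Nz^3-z^4=(1-z^2)(1-Nz+z^2)$, this becomes
\begin{equation}
\begin{aligned}
\sum_pk_pz^{p+1}&=\frac{R(z)}{(1-z)^{N-1}},\\
R(z)&=(1+z)\big(y(1-Nz+z^2)-B(z)\big)+F(z).
\end{aligned}
\label{gen}
\end{equation}
If the pole at $z=1$ has order $n\geq1$, then $k_p$ is a polynomial of degree $n-1$ for large $p$. If there is no pole, $k_p$ vanishes for large $p$. Hence {\em the offsets are finite if and only if}
\begin{equation}
R(z)=(1-z)^{N-2}G(z)
\label{crit}
\end{equation}
{\em with $G$ regular at $z=1$, and then $k=G(1)$.}

For admissible offsets, (\ref{range}) shows that $R$ is a polynomial of degree at most three. Its constant and cubic coefficients are
\begin{equation}
R_0=y-B_0+F_0,\qquad R_3=y-B_2+F_3 .
\label{ends}
\end{equation}

Formula (\ref{gen}) also settles the KT scheme of \cite{Lar05}, in which $c$ and $\bar c$ are absent. For arbitrary matter and arbitrary offsets we have $k_p=O(p^{N-2})$, and so
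\begin{equation}
k_p^{KT}=k_p-y\binom{N+p}{N-1}
=-\frac{y\,p^{N-1}}{(N-1)!}+O(p^{N-2}).
\label{KT}
\end{equation}
{\em No choice of scalars and spinors makes the KT charge finite, and it is negative for all large $p$.}

For a classical observer this sign excludes unitarity. The argument for (\ref{vac}) shows that the vacuum is non-zero in the KT cohomology. Take (\ref{test}) with $H=H^\dagger\neq0$. In any inner product with $\J_Y^\dagger=\J_X$, the square norm of $\J_Y\ket0$ is $k_p^{KT}(H,H)$ times that of the vacuum, so the inner product cannot be positive definite. The ghosts retained in the reduced system are thus essential both for finiteness and for positivity.

\section{Fermions and scalars}
\label{sec:matter}

Suppose first that there are no charged scalars. Then (\ref{ends}) gives
\[
R_0+R_3=2y+F_0+F_3>0 .
\]
If $N\geq5$, condition (\ref{crit}) makes $R$ a constant multiple of $(1-z)^3$, which would give $R_0+R_3=0$. If $N=4$, it reads $R=(1-z)^2(R_0+R_3z)$, so $k=R_0+R_3$. We conclude that {\em gauge fields coupled to fermions have no finite admissible offsets for $N\geq5$. For $N=4$, all finite admissible offsets give the positive integer}
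\begin{equation}
k'=2h^\vee+F_0+F_3 .
\end{equation}
In four dimensions, finiteness of such a theory thus implies unitarity of its vacuum sector.

Now let $N=4$ and allow scalars. We have $B(1)=y_B$. A Weyl fermion and its conjugate have four components together, so $F(1)=4y_W$. Condition (\ref{crit}) requires that
\[
R(1)=2\Delta=0,\qquad \Delta\equiv2y_W-2y-y_B,
\]
whatever the offsets are. Hence (\ref{balance}) is necessary.

To see that it is sufficient, give the scalars and the left-handed spinors offset 1, and the conjugate spinors offset 2. These offsets are admissible by (A), for arbitrary masses, Yukawa couplings and potential. Now $B=y_Bz$ and $F=2y_W(z+z^2)$, so
\[
R(z)=(1+z)\big(y(1-z)^2+\Delta z\big).
\]
Using $z(1+z)/(1-z)^3=\sum_nn^2z^n$, we obtain for all $p\geq0$
\begin{equation}
k_p=4h^\vee+\Delta\,(p+1)^2 .
\label{kp}
\end{equation}

Together with Sections \ref{sec:limit} and \ref{sec:unit}, this proves our main result. {\em A four-dimensional theory has finite admissible offsets if and only if (\ref{balance}) holds. With the offsets just described, the regularization is then removed without any counterterm, $Q'$ is nilpotent, and the gauge algebra acts on its cohomology with $k'=2h^\vee$. For a classical observer, the vacuum sector modulo null vectors is unitary and carries non-zero charges.}

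Condition (\ref{balance}) counts physical polarizations, weighted by their Dynkin indices. For $\mathfrak{su}(n)$ with $n_f$ Dirac fermions in the fundamental representation, $y=2n$ and $y_W=2n_f$, so it reads $n_f=n$. In such a vector-like theory one may equally well put the left-handed quarks and their conjugates at order $p$, and the right-handed quarks and their conjugates at order $p-1$. This gives the same $F(z)$ and respects complex conjugation.

In particular, QCD with three flavors has $k=12$ and $k'=6$. As a check, take $p=4$. There are $56,35,20,10,4$ multi-indices of lengths $5,4,3,2,1$, and (\ref{table}) gives
\[
k_4=6\,(56-4\cdot35+4\cdot10-4)+12\,(35-20)+12\,(20-10)=12 .
\]

A supersymmetric theory with chiral multiplets in a module $M$ has $y_W=y+y_M$ and $y_B=2y_M$, so it always satisfies (\ref{balance}).

With two supersymmetries the anomaly can be made to vanish altogether. Consider the theory with massless hypermultiplets in $M$. Its classical Lagrangian has a $U(1)$ symmetry under which the adjoint scalar, the two gauginos, the hypermultiplet scalars and the hypermultiplet fermions have charges $2,1,0,-1$. Let each offset be the canonical dimension minus half this charge. These four types of fields then have offsets $0,1,1,2$, and their conjugates have offsets $2,2,1,1$. Scale invariance and the $U(1)$ symmetry imply condition (B). We find
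\[
B=y(1+z^2)+4y_Mz,\qquad F=4(y+y_M)(z+z^2),
\]
and therefore $R\equiv0$. By (\ref{QQ}), {\em the full BRST operator of these interacting theories is nilpotent without any counterterm, both at finite $p$ and in the limit.}

\section{Conclusion}

The observer-dependent gauge anomaly of \cite{Lar05} obstructs neither BRST reduction nor the passage to infinite jets. It is carried by the value of the ghost on the trajectory, and its coefficient is the only quantity through which matrix elements depend on the regulator. One counterterm therefore always suffices. In four dimensions it can be dispensed with precisely when (\ref{balance}) holds, and this happens for ordinary matter. QCD with six flavors does not satisfy (\ref{balance}), and needs the counterterm.

Several questions remain open. We have not computed the full cohomology, which also involves the history momenta, and positivity has been shown only for the vacuum sector of a classical observer. The parameter $t$ was periodic, and the infinite jets are formal Taylor series. We make no claim that the limit agrees with conventional quantum Yang-Mills theory. Finally, diffeomorphisms move the trajectory and mix the Taylor coefficients of each order, so the corresponding problem for gravity requires a separate analysis.

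\end{document}
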